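\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\def\DD{\hbox{-}}
\def\CC{\hbox{-}\cdots\hbox{-}}
\def\LL{,\ldots,}

\title{Polynomial $\chi$-boundedness and disjoint holes\\ of prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set $\Lambda$ of positive integers, a {\em $\Lambda$-hole} is an induced cycle whose length is at least four and
belongs to $\Lambda$. Let $\Lambda$ be any infinite set with bounded gaps, and let $s\ge2$. We prove that if a graph with clique number
$\omega$ has no induced subgraph with $k$ components, each a $\Lambda$-hole or a copy of $K_{s,s}$, then its chromatic number is
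$O(\omega^{(2s+2)k+c})$, where $c$ depends only on $s$. Chudnovsky, Scott, Seymour and Spirkl obtained polynomial bounds when
$\Lambda$ consists of all large integers, and when $s=2$ and $\Lambda$ consists of all odd integers. The main step is to show that a
graph with no induced $K_{s,s}$ has holes of $\nu$ consecutive lengths once its chromatic number exceeds a polynomial in $\nu$
and $\omega$.
\end{abstract}

\section{Introduction}

We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of a finite simple graph $G$. A class of graphs closed under
taking induced subgraphs is {\em $\chi$-bounded} if $\chi(G)$ is at most a function of $\omega(G)$ throughout the class, and
{\em polynomially $\chi$-bounded} if this function can be a polynomial. The second property is strictly stronger~\cite{BDW}. A graph is
{\em $H$-free} if none of its induced subgraphs is a copy of $H$, and a {\em hole} is an induced cycle with at least four vertices. Two
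vertex sets, or two induced subgraphs, are {\em anticomplete} if they are disjoint and no edge joins them.

Let $\Lambda$ be a set of positive integers. A {\em $\Lambda$-hole} is a hole with length in $\Lambda$. Call $\Lambda$
{\em $\nu$-dense} if it meets every set of $\nu$ consecutive positive integers, and say it has {\em bounded gaps} if it is $\nu$-dense
for some $\nu$. A {\em $(k,s,\Lambda)$-object} in $G$ is an induced subgraph with exactly $k$ components, each a $\Lambda$-hole or a copy of
the complete bipartite graph $K_{s,s}$. Since $K_{2,2}$ is a cycle, a $(k,2,\Lambda)$-object consists of $k$ pairwise anticomplete holes
with lengths in $\Lambda\cup\{4\}$.

Chudnovsky, Scott, Seymour and Spirkl~\cite{poly7} proved that the graphs with no $(k,s,\Lambda)$-object are polynomially $\chi$-bounded
in two cases: when $\Lambda=\{\ell,\ell+1,\ldots\}$, and when $s=2$ and $\Lambda$ is the set of odd integers. They noted that they were
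unable to extend the second case to larger $s$. The proof of the second case uses the strong perfect graph theorem, and so needs all odd
lengths to be allowed. The proof of the first uses a bound on degeneracy~\cite{bonamy}. Such bounds have since been greatly
extended~\cite{BBCD,GH}, and Nguyen and Oum~\cite{NO} discuss their consequences for $K_{s,s}$-free graphs. But degeneracy cannot
force a hole of odd length, because there are bipartite graphs with large girth and minimum degree.

Much more is known if we do not ask for a polynomial. Scott and Seymour~\cite{ind10} proved that excluding the holes in any one residue
class gives a $\chi$-bounded class. They conjectured the same for every set of lengths with bounded gaps, and proved this for
triangle-free graphs~\cite{ind4}. We will extend the results of~\cite{poly7} to all these sets:

\begin{thm}\label{main}
For every integer $s\ge 2$ there exists $c$ with the following property. For every integer $k\ge1$ and every set $\Lambda$ with bounded
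gaps, there exists $C$ such that every graph $G$ with no $(k,s,\Lambda)$-object satisfies
$$\chi(G)\le C\,\omega(G)^{(2s+2)k+c}.$$
\end{thm}

For instance, $\Lambda$ may be any infinite arithmetic progression. The degree does not depend on $\Lambda$. For large $k$ it is smaller
than in~\cite{poly7} even in the cases treated there: the proofs in~\cite{poly7} add $2s^2+3s+1$ to the degree for each further
component, and we add $2s+2$. Thus for graphs without $k$ pairwise anticomplete holes, the degree falls from $15k+O(1)$ to $6k+O(1)$.

The coefficient $2s+2$ is within a factor of six of the best possible. Indeed, if every $\Lambda$-hole has length at least $2s$, then every
$(k,s,\Lambda)$-object has a stable set of size $sk$. For $k\ge2$, Spencer~\cite{spencer} showed that there are graphs with no such stable
set, with clique number at most $\omega$, and with $\Omega((\omega/\log\omega)^{(sk+1)/2})$ vertices. Their chromatic number has the same order
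as their number of vertices.

Most of the work concerns $K_{s,s}$-free graphs, and for these the degree does not depend on $k$ either:

\begin{thm}\label{free}
For every integer $s\ge2$ there is an integer $c_0\ge1$ with the following property. Let $k\ge1$ and $\nu\ge2$ be integers, and let $\Lambda$ be
$\nu$-dense. If $G$ is $K_{s,s}$-free and does not have $k$ pairwise anticomplete $\Lambda$-holes, then $\chi(G)\le(2^k\nu\,\omega(G))^{c_0}$.
\end{thm}

Taking $k=1$, and letting $\Lambda$ be the set of positive integers that are not lengths of holes of $G$, we obtain the conjecture of Scott
and Seymour for $K_{s,s}$-free graphs, with a polynomial bound:

\begin{thm}\label{consec}
With $s,\nu,c_0$ as in \ref{free}, every $K_{s,s}$-free graph $G$ with $\chi(G)>(2\nu\,\omega(G))^{c_0}$ has holes of $\nu$ consecutive lengths.
\end{thm}

We have not found the optimal degree in \ref{main} or \ref{free}. Nor can we dispense with $K_{s,s}$. In particular we do not obtain a
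polynomial bound for all graphs with no odd hole, for which Chen, Hu, Wu and Xu~\cite{CHWX} recently proved the bound $2^{4\omega(\log_2\omega)^2}$.

In the next section we replace chromatic number by a parameter for which all neighbourhoods are small. Sections 3 and 4 show that if this
parameter is large then there are holes of consecutive lengths, and this gives \ref{free}. We deduce \ref{main} in section 5.

\section{Tame sets}

We write $\chi(X)$ for the chromatic number of the induced subgraph $G[X]$, and $N(v)$ for the set of neighbours of $v$. If $X$ is a vertex,
a set of vertices or an induced subgraph, $M(X)$ is the set of vertices that are not in $X$ and have no neighbour in $X$.

In sections 2--4 we fix integers $s,\nu,\omega\ge2$ and a $\nu$-dense set $\Lambda$, and {\em $G$ always denotes a $K_{s,s}$-free graph
with clique number at most $\omega$}. Let $R=\omega^s$. By the Erd\H{o}s--Szekeres bound for Ramsey numbers, any
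$R\ge\binom{\omega+s-1}{s-1}$ vertices of $G$ include a stable set of size $s$. Hence every stable set of size $s$ has fewer than $R$ common
neighbours. We need two consequences, in the style of the K\H{o}v\'ari--S\'os--Tur\'an theorem. Define
$$f(h)=2s\left(2shR+(2sh^2R)^sR\right).$$

\begin{thm}\label{sparse}
Let $h\ge1$ be an integer.
\begin{itemize}
\item Given $s$ pairwise anticomplete subsets of $V(G)$, each of size at most $h$, at most $h^sR$ vertices have a neighbour in each of them.
\item Among any $f(h)$ pairwise disjoint subsets of $V(G)$, each of size at most $h$ (and possibly empty), some $2s$ are pairwise anticomplete.
\end{itemize}
\end{thm}
\Proof
The first statement holds since there are at most $h^s$ ways to choose one vertex from each set, and each choice gives a stable set.

For the second, we choose families $\mathcal A_1\LL\mathcal A_{2s}$ in turn, each consisting of $2shR$ of the sets. Having chosen
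$\mathcal A_i$, with union $U_i$ say, we discard its members, and also every set containing a vertex with at least $R$ neighbours in $U_i$.
Such a vertex is a common neighbour of some stable $s$-subset of $U_i$, so there are at most $(2sh^2R)^sR$ such vertices. Thus we do not run out
of sets. Now select one member from each of $\mathcal A_{2s},\mathcal A_{2s-1}\LL\mathcal A_1$, in this order. When we come to $\mathcal A_i$,
the sets already selected have fewer than $2sh$ vertices in total, each with fewer than $R$ neighbours in $U_i$. So some member of $\mathcal A_i$ is
anticomplete to all of them. This proves \ref{sparse}.~\bbox

Let $n_0=2$, let $n_i=f(9\nu)(n_{i-1}+\nu)$ for $1\le i\le9$, and let $n=n_9$. Then $n\ge(3\nu)^sR$, and $n$ is at most a power of
$\nu\omega$ with exponent depending only on $s$.

Say $X\subseteq V(G)$ is {\em tame} in $G$ if there are sets $D(v)\subseteq V(G)\setminus\{v\}$ for $v\in X$, each of size at most $2n$, such that
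for every edge $uv$ of $G[X]$, either $u$ has a neighbour in $D(v)$ or $v$ has a neighbour in $D(u)$. Subsets of tame sets are tame, and so are
unions of pairwise anticomplete tame sets. Let $\mu(X)=\mu_G(X)$ be the least number of tame sets with union $X$, and let
$\mu(G)=\mu_G(V(G))$. We use the following without further comment:
\begin{itemize}
\item $\mu$ is monotone and subadditive, and $\mu(X)\le|X|$;
\item $\mu(X\cup Y)=\max(\mu(X),\mu(Y))$ if $X,Y$ are anticomplete;
\item $\mu(N(u))\le1$ for every vertex $u$, since we can take $D(v)=\{u\}$ for all $v\in N(u)$; and
\item $\mu(G[X])\ge\mu_G(X)$, since a set that is tame in $G[X]$ is tame in $G$.
\end{itemize}
A bound on $\mu$ for all induced subgraphs gives a bound on chromatic number:

\begin{thm}\label{transfer}
Let $p\ge1$ be an integer such that $\mu(H)\le p$ for every induced subgraph $H$ of $G$. Let $h=2n$ and $m=f(h)$. Then
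$$\chi(G)\le\bigl(m(2mh+1)p\bigr)^{2s}\bigl(2(4h)^sR+1\bigr).$$
\end{thm}
\Proof
We twice use the fact that the graph underlying a loopless digraph with maximum out-degree at most $d$ is $(2d+1)$-colourable.

\step{1}{For $1\le t\le m$ there is a map $\phi_t$ from $V(G)$ to $\{1\LL(2mh+1)p\}$, and there are sets $D_t(v)\subseteq V(G)\setminus\{v\}$ of size
at most $h$ for $v\in V(G)$, with the following properties. For each $v$, the sets $D_1(v)\LL D_m(v)$ are pairwise disjoint. For each edge $uv$ with
$\phi_t(u)=\phi_t(v)$, either $u$ has a neighbour in $D_t(v)$ or $v$ has a neighbour in $D_t(u)$.}

\noindent
Suppose these have been defined for all indices less than $t$. Form a digraph with an arc from each vertex $v$ to each vertex of
$D_1(v)\cup\cdots\cup D_{t-1}(v)$, and partition $V(G)$ into $2mh+1$ parts, none containing both ends of an arc. Partition each part $X$ into
$p$ sets that are tame in $G[X]$. This defines $\phi_t$, and we let $D_t(v)$ be the sets witnessing tameness. Since $D_t(v)$ lies in the part $X$
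that contains $v$, it is disjoint from $D_1(v)\LL D_{t-1}(v)$. This proves (1).

\medskip
By \ref{sparse}, for each vertex $v$ there is a set $I(v)\subseteq\{1\LL m\}$ of size $2s$ such that the sets $D_t(v)$ $(t\in I(v))$ are pairwise
anticomplete. Classify the vertices $v$ by the set $I(v)$ and the values $\phi_t(v)$ for $t\in I(v)$. There are at most $(m(2mh+1)p)^{2s}$ classes.

Let $uv$ be an edge with both ends in the same class. By (1), after exchanging $u,v$ if necessary, $u$ has a neighbour in $D_t(v)$ for at least $s$
values of $t\in I(v)$. Direct the edge from $v$ to $u$. By \ref{sparse}, every out-degree is at most $\binom{2s}{s}h^sR\le(4h)^sR$, and so each class has
chromatic number at most $2(4h)^sR+1$. This proves \ref{transfer}.~\bbox

Later we will have to route a path around a small set of vertices. As in~\cite{NO,poly8}, we use connectivity for this. Say $A\subseteq X$ is
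{\em inseparable in $X$} if for every $S\subseteq X$ with $|S|\le n$, at most one component of $G[X\setminus S]$ meets $A$. The next proof is a simple
form of the precolouring method used to find highly connected subgraphs of large chromatic number (see~\cite{GN}).

\begin{thm}\label{insep}
For every $X\subseteq V(G)$ there is a set $A$, inseparable in $X$, with $\mu(A)\ge\mu(X)-2n$.
\end{thm}
\Proof
Let $q$ be the maximum of $\mu(A)$ over all sets $A$ inseparable in $X$. In this proof a {\em colouring} of a set is a map from it to $\{1\LL q+2n\}$ with
every colour class tame. It suffices to prove the following, and apply it with $U=\emptyset$ and $Y=X$.

\step{1}{If $U,Y\subseteq X$ are disjoint, and at most $2n$ vertices of $U$ have a neighbour in $Y$, then every colouring of $U$ extends to a colouring of $U\cup Y$.}

\noindent
We use induction on $|Y|$. Let $Z$ be the set of vertices of $U$ with a neighbour in $Y$. If $Y$ is inseparable in $X$, we colour it with $q$ colours that do
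not appear on $Z$. Otherwise there is a partition $X_1,S,X_2$ of $X$ with $|S|\le n$, such that $X_1,X_2$ are anticomplete and both meet $Y$. We may
assume that $|Z\cap X_2|\le n$. By induction the colouring extends to $U\cup(Y\setminus X_2)$. Now every coloured vertex with a neighbour in $Y\cap X_2$ belongs to
$S\cup(Z\cap X_2)$, so by induction it extends further to $Y\cap X_2$. This proves (1), and hence proves \ref{insep}.~\bbox

\section{Combs}

Let $r\in V(G)$, and let $L_d$ be the set of vertices at distance exactly $d$ from $r$. We call $L_0,L_1,\ldots$ the {\em levels} from $r$. We order the
levels in turn, as follows. Once $L_{d-1}$ is linearly ordered, the {\em parent} of $a\in L_d$ is its earliest neighbour in $L_{d-1}$. Then we
order $L_d$ so that a vertex with an earlier parent comes earlier, breaking ties arbitrarily.

For $a\in L_d$, let $a^0=a$, and for $1\le i\le d$ let $a^i$ be the parent of $a^{i-1}$. Then $a^0\DD a^1\CC a^d$ is an induced path from $a$ to $r$, which
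we call $P_a$. If $a,b\in L_d$ and $a\le b$, then $a^i\le b^i$ for all $i$. For $W\subseteq L_d$ let
$$W[i]=\{w^j:\ w\in W,\ 0\le j\le i\}.$$
When $L_d$ is understood, the vertices of $L_{d-i}$ are said to have {\em height} $i$. The heights of adjacent vertices differ by at most one.

For $d\ge1$, a {\em comb} in $L_d$ is an induced path $x_1\CC x_m$ of $G[L_d]$ with $x_1<\cdots<x_m$, such that for each $i$, the only neighbour of
$x_i^1$ in the path is $x_i$. Every subpath of a comb is a comb. We find combs by the longest path argument of Gallai and Roy.

\begin{thm}\label{comb}
If $X\subseteq L_d$ and $\mu(X)\ge n$, then there is a comb with $n$ vertices, all in $X$.
\end{thm}
\Proof
Suppose not. Certainly $d\ge1$. For each $v\in X$ choose a longest comb $F_v$ in $G[X]$ with first vertex $v$, and let
$D(v)=V(F_v)[1]\setminus\{v\}$. Thus $|D(v)|\le2n$. For $1\le i<n$, let $X_i$ be the set of $v\in X$ such that $F_v$ has $i$ vertices. Some $X_i$ is not
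tame, so it contains adjacent vertices $u<v$ such that $u$ has no neighbour in $D(v)$. Since $v^1\in D(v)$, we have $u^1\ne v^1$, and therefore
$u^1<v^1\le w^1$ for every vertex $w$ of $F_v$. From the definition of a parent, $u^1$ has no neighbour in $F_v$. Hence adding $u$ to the start of $F_v$ gives a
comb with $i+1$ vertices, contradicting that $u\in X_i$. This proves \ref{comb}.~\bbox

A {\em window} of a comb is a set of $\nu$ consecutive vertices of it.

\begin{thm}\label{windows}
Suppose that $G$ has no $\Lambda$-hole of length at most $2n$. Let $1\le i\le\min(d,9)$, and let $F$ be a comb in $L_d$ with at least $n_i$ vertices and with ends
$a,b$. Then
\begin{itemize}
\item $F$ has windows $W_1\LL W_s$ such that $W_1[i-1]\LL W_s[i-1]$ are pairwise anticomplete; and
\item $a^i\ne b^i$.
\end{itemize}
\end{thm}
\Proof
We use induction on $i$. Among the first $n_i$ vertices of $F$, choose $f(9\nu)$ windows, with at least $n_{i-1}$ vertices of $F$ between any two of them. If $u,v$ lie
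in different windows then $u^{i-1}\ne v^{i-1}$; this is clear if $i=1$, and follows from the inductive hypothesis otherwise. So the sets $W[i-1]$ for these windows
$W$ are pairwise disjoint. They have size at most $9\nu$, and the first statement follows from \ref{sparse}.

The second statement is clear if $i=1$. Suppose that $i\ge2$ and $a^i=b^i=v$ say. Then $w^i=v$ for every vertex $w$ of $F$, since $a\le w\le b$. Fix $u\in W_2$.
For $w\in W_1$, let $C_w$ be the union of the paths $w^0\CC w^i$ and $u^0\CC u^i$ with the subpath of $F$ between $w$ and $u$. This is a hole, because $F$ is a comb and
$W_1[i-1],W_2[i-1]$ are anticomplete. As $w$ runs through $W_1$, we obtain holes of $\nu$ consecutive lengths, all at most $n+18\le2n$. One of them is a $\Lambda$-hole, a
contradiction. This proves \ref{windows}.~\bbox

We deduce:

\begin{thm}\label{balls}
Suppose that $G$ has no $\Lambda$-hole of length at most $2n$. If $B$ is the set of vertices at distance at most nine from some vertex $r$, then $\mu(B)<10n$.
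\end{thm}
\Proof
Take the levels from $r$. For $1\le d\le9$, every $a\in L_d$ satisfies $a^d=r$, so by \ref{windows} there is no comb in $L_d$ with $n$ vertices. By \ref{comb},
$\mu(L_d)<n$ for $0\le d\le9$. This proves \ref{balls}.~\bbox

\section{Consecutive holes}

The holes in the proof of \ref{windows} leave a comb at a variable vertex, and return to its level along a path of fixed length. To do this in general we
need a supply of paths of equal length. For $a,z\in L_d$, an {\em $(a,z)$-link} is an induced path between $a^2$ and $z^2$ whose internal vertices all have height at
least three. Measuring lengths by means of levels and a fixed path to the root is a method of Scott and Seymour~\cite{ind4}.

\begin{thm}\label{links}
Suppose that $G$ has no $\Lambda$-hole of length at most $2n$, and let $A\subseteq L_d$ with $\mu(A)\ge48n^2$. Then there is a comb $F$ with $n$ vertices, all in $A$, and a
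vertex $z\in A$, such that
\begin{itemize}
\item $d\ge5$, and $\{z,z^1,z^2\}$ is anticomplete to $V(F)[2]$; and
\item there is an $(a,z)$-link for each $a\in V(F)$, and these links can be chosen to have the same length.
\end{itemize}
\end{thm}
\Proof
For $a,b\in A$, let $\tau(a,b)$ be the least $i$ such that $\{a^0\LL a^i\}$ and $\{b^0\LL b^i\}$ are not anticomplete. Thus $\tau(a,b)=\tau(b,a)\le d$. Let
$B_i(b)=\{a\in A:\tau(a,b)\le i\}$. By \ref{balls}, $\mu(B_4(b))<10n$ for every $b\in A$, and so $d\ge5$. To satisfy the first bullet we will arrange that $\tau(a,z)\ge5$
for all $a\in V(F)$.

When $\tau(a,b)\ge5$, let $\alpha(a,b)$ be the least $\alpha$ such that $a^\alpha$ has a neighbour in $P_b$.

\step{1}{Let $\tau(a,b)\ge5$ and $\alpha=\alpha(a,b)$. Then $\tau(a,b)-1\le\alpha\le\tau(a,b)$, and none of $a^0\LL a^\alpha$ is in $P_b$. Every neighbour of $a^\alpha$
in $P_b$ has height $\alpha-1$, $\alpha$ or $\alpha+1$, and in particular has height at least three.}

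\noindent
We have $a^0\notin V(P_b)$; and if $a^j\in V(P_b)$ with $j\ge1$, then $a^{j-1}$ has a neighbour in $P_b$. This gives the second assertion, and shows that $\alpha\le\tau(a,b)$. The
rest holds since the heights of adjacent vertices differ by at most one. This proves (1).

\step{2}{We may assume that $\mu(B_i(z)\setminus B_{i-1}(z))<6n$ for all $z\in A$ and $i\ge5$.}

\noindent
Suppose this fails for some $z,i$. For $a\in B_i(z)\setminus B_{i-1}(z)$, let $\alpha=\alpha(a,z)$, and let $\beta$ be minimum such that $z^\beta$ is adjacent to $a^\alpha$.
By (1),
$$a^2\CC a^\alpha\DD z^\beta\CC z^2$$
is an $(a,z)$-link, and there are at most six possibilities for $(\alpha,\beta)$. So this pair is constant on some set $X$ with $\mu(X)\ge n$, and the comb in $X$ given by \ref{comb} satisfies
the theorem. This proves (2).

\medskip
Choose $i$ minimum such that $\mu(B_i(p))\ge13n$ for some $p\in A$, and fix such a vertex $p$. This is possible since $B_d(p)=A$; and $i\ge5$. By (2) and the minimality of $i$,
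$$\mu(B_{i+2}(a))<13n+3\cdot6n=31n\quad\text{for all }a\in A.$$
For $a\in B_i(p)\setminus B_4(p)$, let $\alpha_a=\alpha(a,p)$, and let $\beta_a$ be maximum such that $p^{\beta_a}$ is adjacent to $a^{\alpha_a}$. By (1), $\alpha_a\le i$ and
$\beta_a\le i+1$, and $\alpha_a-\beta_a$ takes at most three values. Since $\mu(B_i(p)\setminus B_4(p))\ge3n$, \ref{comb} gives a comb $F$ with $n$ vertices, all in
$B_i(p)\setminus B_4(p)$, on which $\alpha_a-\beta_a$ is constant.

Since $\mu(A)>31n(n+1)$, there exists $z\in A$ with $\tau(z,a)\ge i+3$ for all $a\in V(F)\cup\{p\}$. Let $\gamma=\alpha(z,p)$, and let $\delta$ be minimum such that $p^\delta$ is adjacent
to $z^\gamma$. By (1), $\gamma\ge i+2$ and $\delta\ge i+1$. For $a\in V(F)$ we have $\beta_a\le\delta$; consider
$$a^2\CC a^{\alpha_a}\DD p^{\beta_a}\CC p^\delta\DD z^\gamma\CC z^2.$$
Its part in $P_a$ is anticomplete to $P_z$, because $\alpha_a\le i$ and $\tau(z,a)\ge i+3$. By (1) and the choice of $\alpha_a,\beta_a,\gamma,\delta$, it is therefore an $(a,z)$-link. Its length
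is $\alpha_a-\beta_a+\gamma+\delta-2$, which does not depend on $a$. This proves \ref{links}.~\bbox

Next we complete these links to holes.

\begin{thm}\label{onehole}
Let $m\ge0$. If $\mu(G)\ge2m+100n^2$, then $G$ has a $\Lambda$-hole $C$ with $\mu(M(C))\ge m$.
\end{thm}
\Proof
If $C$ is a hole, then $V(G)\setminus M(C)$ is the union of $|V(C)|$ sets of the form $N(v)$. So we may assume that there is no $\Lambda$-hole of length at most $2n$.

Choose a component of $G$ whose vertex set has $\mu$-value $\mu(G)$, and take the levels from one of its vertices. Levels of the same parity are anticomplete, so
$\mu(L_d)\ge m+50n^2$ for some $d$. By \ref{insep} there is a set $A$, inseparable in $L_d$, with $\mu(A)\ge m+48n^2$. Let $F$, $z$ and the links be as in \ref{links}. By
\ref{windows} with $i=3$, there are windows $W_1\LL W_s$ of $F$ such that $W_1[2]\LL W_s[2]$ are pairwise anticomplete.

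Let $S$ be the set of vertices in $L_d$ that have a neighbour in each of $W_1[2]\LL W_s[2]$. By \ref{sparse}, $|S|\le(3\nu)^sR\le n$. Neither $z$ nor any vertex of $W_1$ has a neighbour
in $W_2[2]$, so these vertices are in $A\setminus S$. Hence there is a path of $G[L_d\setminus S]$ from $z$ to $W_1$. Let $Q$ be a shortest such path.

\step{1}{There is a window $W=\{w_1\LL w_\nu\}$ and a vertex $w_0$, such that $w_0\DD w_1\CC w_\nu$ is a subpath of $F$ (in one direction or the other), and there is an induced path $P$
between $z^2$ and $w_0$ with the following properties. It is disjoint from $W[2]$, and $w_0w_1$ is the only edge between $V(P)$ and $W[2]$. Moreover $V(P)\subseteq V(Q)\cup V(F)\cup\{z^2,z^1,y\}$
for some vertex $y$ of height zero or one.}

\noindent
Let $Y=V(F)\cup W_1[2]\cup\cdots\cup W_s[2]$, and recall that $\{z,z^1,z^2\}$ is anticomplete to $Y$. Let $u$ be the first vertex of $Q$, starting from $z$, with a neighbour in $Y$, and let $y\in Y$ be
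adjacent to $u$. The subpath $Q'$ of $Q$ from $z$ to $u$ is disjoint from $Y$. Since $u\notin S$, there exists $W\in\{W_1\LL W_s\}$ such that $V(Q')$ is anticomplete to $W[2]$.

As $u$ has height zero, there exists $x\in V(F)\setminus W$ such that either $y=x$, or $y=x^1$ and $x$ belongs to one of $W_1\LL W_s$. Let $F'$ be the component of $F\setminus W$ containing $x$. Let
$w_0$ be its vertex with a neighbour in $W$, and number $W$ accordingly. The set
$$K=\{z^2,z^1,y\}\cup V(Q')\cup V(F')$$
induces a connected subgraph and is disjoint from $W[2]$. Since $F$ is a comb, $w_0w_1$ is the only edge between $V(F')$ and $W[2]$. The other vertices of $K$ have no neighbours in $W[2]$; for
$y=x^1$, this is because $W_1[2]\LL W_s[2]$ are pairwise anticomplete. So we may take $P$ to be any induced path of $G[K]$ between $z^2$ and $w_0$. This proves (1).

\medskip
For $1\le i\le\nu$, let $C_i$ be the union of $P$, the path $w_0\DD w_1\CC w_i\DD w_i^1\DD w_i^2$, and the chosen $(w_i,z)$-link. The first two of these together form an induced path, by (1) and
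because $F$ is a comb. Its internal vertices have height at most one, while those of the link have height at least three. Hence $C_i$ is a hole. The links have equal length, so
$C_1\LL C_\nu$ have consecutive lengths, and some $C=C_i$ is a $\Lambda$-hole.

\step{2}{If $Z$ is the set of vertices of $L_d\setminus S$ with a neighbour in $Q$, then $\mu(Z)\le4$.}

\noindent
Let $Z_j$ be the set of vertices in $Z$ whose first neighbour in $Q$ is the $j$th vertex of $Q$. Each $Z_j$ is tame. Since $Q$ is a shortest path of $G[L_d\setminus S]$, the sets $Z_j,Z_{j'}$ are
anticomplete when $|j-j'|\ge4$. This proves (2).

\medskip
Every vertex of $A\setminus M(C)$ has a neighbour in $C$ of height at most one. So it belongs to $S\cup Z$, or has a neighbour in $V(F)\cup\{z^1,y,w_i^1\}$. Consequently
$$\mu(M(C))\ge\mu(A)-n-4-(n+3)\ge m.$$
This proves \ref{onehole}.~\bbox

\noindent{\bf Proof of \ref{free}.}\ \
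We may assume that $\omega(G)\ge2$, and we take $\omega=\omega(G)$. Let $p_k=100n^2(2^k-1)$, so that $p_0=0$ and $p_k=2p_{k-1}+100n^2$. By \ref{onehole} and induction on $k$, every induced subgraph $H$ of
$G$ with $\mu(H)\ge p_k$ has $k$ pairwise anticomplete $\Lambda$-holes. Thus \ref{transfer} applies with $p=p_k$. Each of $R$, $n$ and $f(2n)$ is at most a power of $\nu\omega$ with exponent depending only on
$s$, so the resulting bound is at most $(2^k\nu\omega)^{c_0}$ for some $c_0$ depending only on $s$. This proves \ref{free}.~\bbox

\section{Complete bipartite components}

A polynomial bound in \ref{main} now follows from \ref{free} and the theorem of~\cite{poly7} that $K_{s,s}$ is ``self-isolating''. To obtain the stated degree we follow the plan of that proof, but
build its ``templates'' from stable sets of size linear in $\omega$. Our first task is to find such stable sets.

Fix $s,\nu\ge2$ and a $\nu$-dense set $\Lambda$. For $\omega\ge2$, let $\mathcal G_k$ be the class of graphs with clique number at most $\omega$ and with no $(k,s,\Lambda)$-object. These graphs need not be
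$K_{s,s}$-free. Define
$$T=2s^2(\omega+1),\qquad\theta=(2^k\nu\omega)^{c_0},\qquad c_1=(2s+1)(c_0+1).$$
Constants implied by $O(\cdot)$ may depend on $s,\nu,k$, but not on $\omega$. If $G\in\mathcal G_k$, then by \ref{free} its $K_{s,s}$-free induced subgraphs have chromatic number at most $\theta$. Also, if $J$ is
an induced copy of $K_{s,s}$ in $G$, then $k\ge2$ and $G[M(J)]\in\mathcal G_{k-1}$.

The next proof uses dependent random choice (see~\cite{FS}).

\begin{thm}\label{stable}
If $G\in\mathcal G_k$ has no stable set of size $T$, then $|V(G)|=O(\omega^{(2s+1)k+c_1})$.
\end{thm}
\Proof
Let $g=|V(G)|$ and $t=\theta T=O(\omega^{c_0+1})$. Every set of $t$ vertices has chromatic number more than $\theta$, and so includes an induced copy of $K_{s,s}$. In particular the result holds if $k=1$.
Let $k\ge2$. By induction there exists $b=O(\omega^{(2s+1)(k-1)+c_1})$ with $|M(J)|\le b$ for every induced copy $J$ of $K_{s,s}$.

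We may assume that $g\ge2\omega$. By Tur\'an's theorem, the average of $|M(v)|$ over $v\in V(G)$ is at least $g/\omega-1\ge\varepsilon g$, where $\varepsilon=1/(2\omega)$. Let $r=2s(c_0+1)$, choose vertices
$v_1\LL v_r$ uniformly and independently at random, and let $Y=M(\{v_1\LL v_r\})$. Let $Z$ be the number of subsets of $Y$ that induce $K_{s,s}$. By convexity,
$$\mathbb E|Y|=\sum_{v\in V(G)}(|M(v)|/g)^r\ge\varepsilon^rg;$$
and $\mathbb EZ\le g^{2s}(b/g)^r$. If $|Y|\ge t$, then averaging over the $t$-subsets of $Y$ gives $Z\ge\binom{|Y|}{2s}/\binom{t}{2s}\ge(|Y|/t)^{2s}$. So in all cases $(|Y|/t)^{2s}\le Z+1$. Taking expectations
and using convexity again,
$$(\varepsilon^rg/t)^{2s}\le g^{2s}(b/g)^r+1.$$
If $\varepsilon^rg\le2t$, then $g=O(\omega^{c_1})$. Otherwise the left side is more than two, and so is at most $2g^{2s}(b/g)^r$. Then
$$g\le b\,\varepsilon^{-2s}(2t^{2s})^{1/r}=O(\omega^{2s+1}b).$$
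This proves \ref{stable}.~\bbox

By \ref{stable} we can choose an integer $\sigma=O(\omega^{(2s+1)k+c_1})$, with $\sigma>\theta$, such that any $\sigma$ vertices of a graph in $\mathcal G_k$ include a stable set of size $T$.

\begin{thm}\label{bigbip}
If $G\in\mathcal G_k$ is $K_{T,T}$-free, then $\chi(G)=O(\omega^{(2s+1)k+c_1+2s})$.
\end{thm}
\Proof
Let $b\ge\sigma$ be minimum such that $\chi(M(J))\le b$ for every induced copy $J$ of $K_{s,s}$. By induction on $k$, we have $b=O(\omega^{(2s+1)k+c_1})$. So it suffices to obtain a contradiction from the assumption
that $\chi(G)\ge4b(4T)^{2s}$.

\step{1}{Let $A\subseteq V(G)$ with $\chi(A)\ge4b$. Then each of the sets
$$\{v\in V(G):\chi(A\cap M(v))<\chi(A)/(4T)\},\qquad\{v\in V(G):\chi(A\cap N(v))<\chi(A)/(4T)\}$$
has chromatic number less than $\sigma$.}

\noindent
Suppose that the first set includes a stable set of size $T$. The common neighbours in $A$ of this stable set have chromatic number at least $3\chi(A)/4-1\ge\sigma$, and so include another stable set of size $T$. This is
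impossible since $G$ is $K_{T,T}$-free. So the first set has fewer than $\sigma$ vertices. The second set induces a $K_{s,s}$-free graph, since a copy $J$ in it would satisfy $\chi(M(J))\ge\chi(A)/2>b$. So its
chromatic number is at most $\theta$. This proves (1).

\medskip
Let $A_0=B_0=V(G)$. For $1\le i\le2s$ we choose a vertex $x_i$ and define $A_i,B_i$ as follows:
\begin{itemize}
\item for $i\le s$, we take $x_i\in A_{i-1}$, and put $A_i=A_{i-1}\cap M(x_i)$ and $B_i=B_{i-1}\cap N(x_i)$;
\item for $i>s$, we take $x_i\in B_{i-1}$, and put $A_i=A_{i-1}\cap M(x_i)$ and $B_i=B_{i-1}\cap M(x_i)$.
\end{itemize}
We can arrange that $\chi(A_i),\chi(B_i)\ge4b(4T)^{2s-i}$ for each $i$, because by (1) the unsuitable choices of $x_i$ form a set of chromatic number less than $2\sigma<4b$. Then $x_1\LL x_{2s}$ induce a copy $J$ of
$K_{s,s}$ with $\chi(M(J))=\chi(A_{2s})\ge4b$, a contradiction. This proves \ref{bigbip}.~\bbox

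Finally we prove \ref{main}, in the following form, by the template argument of~\cite{poly7}.

\begin{thm}\label{main2}
Let $c=c_1+3s$. Every $G\in\mathcal G_k$ satisfies $\chi(G)=O(\omega^{(2s+2)k+c})$.
\end{thm}
\Proof
If $k=1$ then $\chi(G)\le\theta$, so let $k\ge2$. By induction there exists $b=O(\omega^{(2s+2)(k-1)+c})$ such that $\chi(M(J))\le b$ for every induced copy $J$ of $K_{s,s}$. By \ref{bigbip} there exists
$b'=O(\omega^{(2s+1)k+c_1+2s})$ such that every $K_{T,T}$-free induced subgraph of $G$ has chromatic number at most $b'$.

For $0\le m\le\omega+1$, an {\em $m$-template} is a sequence $(A_1\LL A_m)$ of pairwise disjoint stable sets, with $T-s^2m\le|A_i|\le T$ for each $i$, such that for $i<j$ every vertex of $A_i$ has fewer than $s$
non-neighbours in $A_j$. There is no $(\omega+1)$-template: its sets would have size more than $(s-1)\omega$, so we could choose pairwise adjacent vertices from $A_1\LL A_{\omega+1}$ in turn. Choose an $m$-template
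$(A_1\LL A_m)$ with $m$ maximum (possibly $m=0$). Thus $m\le\omega$.

Let $Z=V(G)\setminus(A_1\cup\cdots\cup A_m)$, and let $Z_0$ be the set of vertices in $Z$ with fewer than $s$ non-neighbours in every $A_i$. Then $|Z_0|<\sigma$, since a stable $T$-subset of $Z_0$ could be placed at the start of
the template. For each $v\in Z\setminus Z_0$, take the least $i$ such that $v$ has at least $s$ non-neighbours in $A_i$, and let $S(v)$ be a set of $s$ of them. There are at most $\omega T^s$ possibilities for $S(v)$.

\step{1}{For every $s$-subset $S$ of some $A_i$, the set $X=\{v\in Z\setminus Z_0:S(v)=S\}$ has chromatic number at most $\omega T^sb+b'$.}

\noindent
For $j>i$, let $B_j$ be the set of common neighbours of $S$ in $A_j$. Then $|B_j|\ge|A_j|-s^2$. Let $X'$ be the set of vertices in $X$ with at least $s$ non-neighbours in some $B_j$. Each vertex of $X'$ belongs to
$M(S\cup S')$ for an $s$-subset $S'$ of some $B_j$, and $S\cup S'$ induces $K_{s,s}$. Hence $\chi(X')\le\omega T^sb$. If $G[X\setminus X']$ has an induced $K_{T,T}$, with sides $C_1,C_2$, then
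$$(C_1,C_2,A_1\LL A_{i-1},B_{i+1}\LL B_m)$$
is an $(m+1)$-template, which is impossible. So $\chi(X\setminus X')\le b'$. This proves (1).

\medskip
Since $A_1\LL A_m$ are stable, (1) gives
$$\chi(G)\le\omega+\sigma+\omega T^s(\omega T^sb+b')=O(\omega^{(2s+2)k+c}).$$
This proves \ref{main2}, and hence proves \ref{main}.~\bbox

\begin{thebibliography}{99}

\bibitem{bonamy} M. Bonamy, N. Bousquet, M. Pilipczuk, P. Rz\c{a}\.zewski, S. Thomass\'e and B. Walczak,
``Degeneracy of $P_t$-free and $C_{\ge t}$-free graphs with no large complete bipartite subgraphs'', arXiv:2012.03686.

\bibitem{BBCD} R. Bourneuf, M. Buci\'c, L. Cook and J. Davies, ``On polynomial degree-boundedness'', arXiv:2311.03341.

\bibitem{BDW} M. Bria\'nski, J. Davies and B. Walczak, ``Separating polynomial $\chi$-boundedness from $\chi$-boundedness'',
{\em Combinatorica} {\bf 44} (2024), 1--8.

\bibitem{CHWX} R. Chen, Q. Hu, D. Wu and B. Xu, ``An improved bounding function for odd-hole-free graphs'', arXiv:2612.39184.

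\bibitem{poly7} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Polynomial bounds for chromatic number VII. Disjoint holes'',
arXiv:2202.09118.

\bibitem{FS} J. Fox and B. Sudakov, ``Dependent random choice'', {\em Random Structures \& Algorithms} {\bf 38} (2011), 68--99.

\bibitem{GH} A. Gir\~ao and Z. Hunter, ``Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree'', arXiv:2310.18452.

\bibitem{GN} A. Gir\~ao and B. Narayanan, ``Subgraphs of large connectivity and chromatic number'',
{\em Bull. London Math. Soc.} {\bf 54} (2022), 868--875.

\bibitem{NO} T. Nguyen and S. Oum, ``Ramsey-type $\chi$-bounds for $\chi$-bounded graph classes'', arXiv:2605.08848.

\bibitem{poly8} T. Nguyen, A. Scott and P. Seymour, ``Polynomial bounds for chromatic number VIII. Excluding a path and a complete
multipartite graph'', arXiv:2303.11766.

\bibitem{ind4} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. IV. Consecutive holes'', arXiv:1509.06563.

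\bibitem{ind10} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. X. Holes of specific residue'',
arXiv:1705.04609.

\bibitem{spencer} J. Spencer, ``Asymptotic lower bounds for Ramsey functions'', {\em Discrete Math.} {\bf 20} (1977), 69--76.

\end{thebibliography}
\end{document}
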